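\documentclass[10pt]{amsart}
\usepackage[margin=1.2in,letterpaper,portrait]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\Symm{\mathfrak{S}}
\newcommand\Alt{\mathfrak{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\BB{\mathcal{B}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bd{\mathbf{d}}
\newcommand\boldf{\mathbf{f}}
\newcommand\bp{\mathbf{p}}
\newcommand\bq{\mathbf{q}}
\newcommand\br{\mathbf{r}}
\newcommand\gen[1]{\langle #1\rangle}
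\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[The Hurwitz action on arbitrary reflection factorizations]{The Hurwitz action on reflection factorizations of arbitrary elements in complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with finitely many exceptions, the Hurwitz orbit of a tuple of reflections generating an irreducible finite complex reflection group is determined by its product and its multiset of conjugacy classes. There are no exceptions in the infinite family $G(m,p,n)$, and none whose product is the identity. The latter statement extends Clebsch's theorem on the irreducibility of Hurwitz spaces to all complex reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $\BB_\ell$ acts on $\ell$-tuples of elements of any group. Its generator $\sigma_i$ performs the \emph{Hurwitz move}
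\[
(\ldots,t_i,\ t_{i+1},\ldots)\longmapsto(\ldots,t_{i+1},\ t_i^{t_{i+1}},\ldots),\qquad\text{where } s^t:=t^{-1}st .
\]
Two tuples in the same orbit are \emph{equivalent}, written $\bx\sim\by$. A tuple $\bx=(t_1,\ldots,t_\ell)$ has three evident invariants: its product $\Pi(\bx)=t_1\cdots t_\ell$, the group $\gen\bx$ that it generates, and the multiset of $\gen\bx$-conjugacy classes of its factors. Lewis \cite[\S5]{Lewis} suggested that these might be complete invariants for tuples of reflections in any finite complex reflection group. He and Wang then found counterexamples in two exceptional groups \cite[Rem.~4.4]{LW}. We prove that such failures are sporadic.

\begin{main}
Let $\bx$ and $\by$ be tuples of reflections with the same three invariants, and suppose that the group $W$ they generate is finite and irreducible. Then $\bx\sim\by$ in each of the following cases:
\begin{enumerate}[\rm(a)]
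\item $W$ belongs to the infinite family $G(m,p,n)$;
\item the tuples have length at least $840$;
\item their product is the identity.
\end{enumerate}
\end{main}

A tuple splits according to the irreducible components of the group it generates. Thus Lewis's conjecture holds for all tuples of reflections in $G(m,p,n)$. Moreover, up to isomorphism it has only finitely many irreducible counterexamples, and every counterexample has one of these as a component. Part (c) says that for every finite complex reflection group $W$, the Hurwitz space of connected $W$-Galois covers of $\PP^1$ whose local monodromies are reflections in prescribed classes is irreducible whenever it is nonempty.

Section~\ref{sec:background} describes earlier work, and Section~\ref{sec:CRG} collects basic facts about reflection groups and Hurwitz moves. The Main Theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:remaining} discusses what is left open.

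\section{Context and background}\label{sec:background}

For transpositions with product the identity, the classification of orbits is the classical theorem of Clebsch \cite{Clebsch}. It was extended to type $D$ by Biggers and Fried \cite{BF} and to all Weyl groups by Kanev \cite{Kanev}. For arbitrary products we will use the following three results.

\begin{theorem}[Kluitmann {\cite[Thm.~1]{Kluitmann}}]\label{thm:K}
Two tuples of transpositions that generate $\Symm_n$ and have the same length and product are equivalent.
\end{theorem}

\begin{theorem}[Berger {\cite[Thm.~2.1]{Berger}}]\label{thm:B}
Two tuples in a finite dihedral group with the same three invariants are equivalent.
\end{theorem}

\begin{theorem}[Minnick--Pirillo--Racile--Wang \cite{MPRW}]\label{thm:M}
Two tuples of reflections in $G_7$ with the same three invariants are equivalent. In particular, this holds in its subgroups $G_4$, $G_5$ and $G_6$.
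\end{theorem}

The proof of Theorem~\ref{thm:M} uses a computer for short tuples. Our own arguments do not.

Much of the remaining literature restricts the product. Bessis \cite{Bessis} proved transitivity on shortest factorizations of Coxeter elements. Longer factorizations of Coxeter elements were treated by Lewis and Reiner \cite{LR} in finite real groups, and by Lewis \cite{Lewis} in $G(m,1,n)$ and $G(m,m,n)$. Douvropoulos and Lewis \cite{DL} handled parabolic quasi-Coxeter elements, including the identity, in finite real groups. For arbitrary elements, Lewis and Wang \cite{LW} classified the \emph{shortest} factorizations in $G(m,p,n)$, and Wegener \cite{Wegener} recently classified factorizations of every length in types $B$ and $D$. Part (a) contains the classification results of \cite{Lewis,LW,Wegener} for these families. Its proof starts from the normal form used in \cite{LW,Wegener}.

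For a general finite group, the Conway--Parker theorem (see \cite{FV}) describes the orbits, in terms of an additional lifting invariant, when \emph{every} class that occurs does so sufficiently often. For stability with respect to a single class, see Landesman and Levy \cite{LL}. The block manipulations in our proof of (b) are those of Conway and Parker.

The main tool in the real case is a lemma of Lewis and Reiner \cite[Cor.~1.4]{LR}: a non-reduced factorization is equivalent to one with two equal adjacent factors. It was proved uniformly in \cite{WY}, using the Bruhat graph. Theorem~\ref{thm:merge} below is a substitute for complex groups, with a case-free topological proof. That proof rests on the vanishing of a high power of a $2$-form pulled back from a flat bundle, a mechanism familiar from the relations of Morita and Randal-Williams among tautological classes \cite{RW}.

\section{Complex reflection groups}\label{sec:CRG}

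\subsection{Basic definitions and classification}

Let $V$ be a finite-dimensional complex vector space with a Hermitian inner product, linear in the first argument. A \emph{reflection} is a unitary map $t$ of finite order whose fixed space is a hyperplane. Its \emph{roots} are the nonzero vectors of the line $\operatorname{im}(t-1)$. A reflection is determined by its hyperplane and its determinant. A finite group generated by reflections is called \emph{irreducible} if it acts irreducibly on the span of its roots, and \emph{real} if it has a real form. A \emph{parabolic} subgroup is the pointwise stabilizer of a subspace; it is generated by reflections.

The irreducible groups are the members of the family $G(m,p,n)$ and the exceptional groups $G_4,\ldots,G_{37}$. Here $p\mid m$, and $G(m,p,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $m$th roots of unity with product an $(m/p)$th root of unity. The irreducible components of a reflection subgroup of $G(m,p,n)$ again lie in this family \cite{Taylor}. We use the standard descriptions of the exceptional groups in \cite{LT}, and the lists of conjugacy classes of their parabolic subgroups in \cite[App.~C]{OT}. We also need two general facts.

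\begin{lemma}[Dyer {\cite[\S3]{Dyer}}]\label{lem:Dyer}
A multiset of reflections generating a finite real reflection group can be made to contain a simple system by repeatedly replacing two of its members with another pair that generates the same dihedral group.
\end{lemma}

\begin{lemma}[cf.~\cite{BBR}]\label{lem:quotient}
Let $N$ be a normal reflection subgroup of a finite reflection group $W$. Then $W/N$ is a reflection group on the affine space $V/N$, and each reflection of $W$ outside $N$ maps to a reflection. If two such reflections have the same image, then their hyperplanes lie in one $N$-orbit.
\end{lemma}

\begin{proof}
Choose homogeneous generators of the polynomial ring $\CC[V]^N$ that span a $W$-stable subspace. Then $W/N$ acts linearly and faithfully on $V/N$. If $t\notin N$ is a reflection, its fixed space in $V/N$ is a proper subspace containing the image of the hyperplane of $t$. That image is closed of codimension $1$, so it equals the fixed space.
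\end{proof}

\subsection{Blocks and cables}

Juxtaposition of tuples denotes concatenation, and $\bx^w$ denotes the tuple obtained by conjugating every factor by $w$.

\begin{lemma}\label{lem:moves}
Let $\bx,\by,\bz,\bb$ be tuples in a group, with $\Pi(\bb)=1$.
\begin{enumerate}[\rm(i)]
\item We have $\bx\by\sim\by\,\bx^{\Pi(\by)}$ and $\bx\by\sim\by^{\Pi(\bx)^{-1}}\bx$. In particular, any subsequence of a tuple can be moved unchanged to either end.
\item The tuple $\bb$ can be moved past other factors without changing anything, and $\bx\bb\sim\bx\bb^w$ for all $w\in\gen\bx$.
\item We have $\bb\sim\bb^w$ for all $w\in\gen\bb$.
\item If $\Pi(\bx)$ and $\Pi(\by)$ commute, then $\bx\,\bz\,\by\sim\bx^{\Pi(\by)}\,\bz\,\by^{\Pi(\bx)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), place $\bb$ before a factor $t$ of $\bx$ and use $\bb\,t\sim t\,\bb^t\sim\bb^t\,t$. For (iii), move a factor $t$ to the front; if $\bb=t\,\by$, then $\bb\sim\by\,t\sim t\,\by^t=\bb^t$. For (iv), move $\by$ unchanged next to $\bx$, apply the first relation in (i) twice, and move it back.
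\end{proof}

As in \cite{Lewis}, we may \emph{cable} consecutive factors, that is, treat them as a single factor equal to their product. Every braid on the cabled tuple lifts to the original tuple, and it conjugates all the factors in a cable by the same element.

A \emph{block} is a nonempty tuple of reflections that have a common hyperplane and product $1$.

\section{Proof of the main result}\label{sec:proof}

We first prove a case-free result on which parts (b) and (c) depend. We then treat the three parts in turn.

\subsection{Merging reflections}

\begin{theorem}\label{thm:merge}
Let $\bx$ be a tuple of reflections generating a finite group. Suppose that $\Pi(\bx)$ fixes a vector that is not fixed by $\gen\bx$. Then $\bx$ is equivalent to a tuple in which two adjacent factors have the same hyperplane.
\end{theorem}

\begin{proof}
Let $\bx=(t_1,\ldots,t_\ell)$ be a shortest counterexample, with product $g$ and root lines $L_1,\ldots,L_\ell$. We may assume that $V=L_1+\cdots+L_\ell$ and that $g$ fixes a unit vector $u$. Clearly $n:=\dim V\ge2$. By minimality:
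\begin{equation}\label{eq:minimal}
\parbox{0.82\textwidth}{if $\by$ is a proper consecutive subtuple of a tuple equivalent to $\bx$, then $\Pi(\by)$ and $\gen\by$ have the same fixed space.}
\end{equation}

\emph{Step 1: affine lifts.}
Let $Z=L_1\oplus\cdots\oplus L_\ell$. To $c\in Z$ we attach the tuple of affine maps $v\mapsto t_iv+c_i$. These are exactly the affine maps with linear part $t_i$ that have a fixed point, so the Hurwitz action lifts to such tuples. Consequently the stabilizer $\Gamma_\bx\subseteq\BB_\ell$ of $\bx$, which has finite index, acts linearly on $Z$.

The product of the lifts is $v\mapsto gv+\partial c$, where $\partial c=\sum_i t_1\cdots t_{i-1}c_i$. The map $\partial\colon Z\to V$ is $\Gamma_\bx$-invariant. It is surjective because $t_1\cdots t_{i-1}c_i\equiv c_i$ modulo $L_1+\cdots+L_{i-1}$. Conjugating the lifts by the translation by $u$ adds to $c$ the vector
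\[
\xi:=\big((1-t_1)u,\ldots,(1-t_\ell)u\big).
\]
This vector is nonzero and $\Gamma_\bx$-invariant, and $\partial\xi=(1-g)u=0$. So $E:=\partial^{-1}(u)$ is a $\Gamma_\bx$-stable affine space of complex dimension $\ell-n\ge1$, preserved by translation by $\xi$. In particular $\ell\ge3$.

\emph{Step 2: an invariant $1$-form.}
Let $\widehat V=V\times\RR$ be the Heisenberg group, with product $(v,s)(v',s')=(v+v',s+s'+\Im\gen{v,v'})$. An affine map with unitary linear part $t$ and a fixed point $q$ has the lift $(q,0)\,t\,(q,0)^{-1}$ in $\widehat V\rtimes U(V)$. This lift does not depend on $q$, and it is compatible with conjugation. The product of these lifts for the tuple attached to $c$ has the form $(\partial c,Q(c))\,g$. Here $Q$ is a real quadratic form on $Z$, and it is $\Gamma_\bx$-invariant because Hurwitz moves preserve products. Conjugating by the scalar $i$, and by $(\kappa u,0)$ for $\kappa\in\CC$, gives
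\[
Q(ic)=Q(c),\qquad Q(c+\kappa\xi)=Q(c)+2\Im\gen{\kappa u,\partial c}.
\]
Let $Q(\cdot,\cdot)$ be the symmetric bilinear form with $Q(c,c)=Q(c)$, and put $\Omega(c,c')=Q(ic,c')$. Then $\Omega$ is skew-symmetric and $\Gamma_\bx$-invariant, and $\Omega(\xi,c)=\Re\gen{u,\partial c}$.

Define a $1$-form $\eta$ on $E$ by $\eta_c(c')=\Omega(c',c)$ for $c'\in\ker\partial$. It is invariant under $\Gamma_\bx$ and under translation by $\RR\xi$, and $\eta(\xi)=1$. The form $d\eta$ is a constant multiple of the restriction of $\Omega$ to $\ker\partial$, which has $\xi$ in its radical. Hence $(d\eta)^{\ell-n}=0$, and so
\begin{equation}\label{eq:vanish}
(d\eta)^{\ell-2}=0 .
\end{equation}

\emph{Step 3: twists.}
The full twist on a set of consecutive strands conjugates the corresponding factors by their product. Call a braid a \emph{proper twist} if it is conjugate to the full twist on a proper consecutive set of strands. Let $M=|\gen\bx|$.

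For $\by$ as in \eqref{eq:minimal}, the product of any affine lifts of its factors has translation part in the span of the roots of $\by$. By \eqref{eq:minimal} this span is $\operatorname{im}(\Pi(\by)-1)$. So the product has a fixed point, and its $M$th power is the identity. Therefore the $M$th power of every proper twist lies in $\Gamma_\bx$ and acts trivially on $Z$. On the other hand, the $M$th power of $v\mapsto gv+u$ is translation by $Mu$. So if $\theta$ is the full twist on all strands, then $\theta^M$ acts on $E$ as translation by $-M\xi$.

The pure braid group is a direct product $K\times\gen\theta$, where $K$ is the kernel of the linking number of the first two strands. By Selberg's lemma, there is a finite-index subgroup $K_1\subseteq K\cap\Gamma_\bx$ whose image in the affine group of $E/\RR\xi$ is torsion-free. Let $\Gamma=K_1\times\gen\theta$. Define an affine action $\rho$ of $\Gamma$ on $E$ by letting $K_1$ act as before and $\theta$ act as translation by $-\xi$. It agrees with the Hurwitz action on the finite-index subgroup $K_1\times\gen{\theta^M}$. The group $\rho(\Gamma)$ is torsion-free, since an element acting trivially on $E/\RR\xi$ is unipotent.

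\emph{Step 4: a contradiction.}
Let $U$ be the complement of the hyperplanes $z_i=z_j$ in $\CC^\ell/\CC(1,\ldots,1)$. Its fundamental group is the pure braid group, and $\theta$ is the class of an orbit of the unit circle. Since $\theta\in\Gamma$, the covering $U'\to U$ with group $\Gamma$ is pulled back from a finite covering $X^\circ\to U/\CC^\times\subset\PP^{\ell-2}$. By the Riemann existence theorem and resolution of singularities, $X^\circ$ is the complement of a divisor in a smooth projective variety $X$, to which the covering extends as a generically finite morphism $f\colon X\to\PP^{\ell-2}$. Let $L=f^*\mathcal O(-1)$, and let $L^\times$ be the complement of its zero section. Then $U'$ is the part of $L^\times$ over $X^\circ$. So $\pi_1(L^\times)$ is the quotient of $\Gamma$ by the meridians of the boundary divisors.

A meridian is traced by a small circle in a holomorphic disc $s\mapsto(z_1(s),\ldots,z_\ell(s))$. The $z_i(s)$ are distinct for $s\ne0$, and they are not all equal at $s=0$, because $L^\times$ omits the zero section. The braid of such a circle is a product of commuting full twists, one for each nontrivial class of each of the relations $z_i\equiv z_j\pmod{s^k}$, $k\ge1$. All these twists are proper. By Step 3, the image of the meridian under $\rho$ has finite order, so it is trivial. Thus $\rho$ descends to $\pi_1(L^\times)=\pi_1(S)$, where $S$ is the unit circle bundle of $L$.

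Rotation of $S$ lifts to a flow on the universal cover $\widetilde S$, whose time-one map is $\theta$. There is a smooth $\rho$-equivariant map $\varphi\colon\widetilde S\to E$ that carries the flow at time $s$ to translation by $-s\xi$. Indeed, such maps exist over small balls in $X$, and they can be glued by a partition of unity because $E$ is affine. The form $-\varphi^*\eta$ descends to a connection form on $S$. Its curvature represents $\pm c_1(L)$, so $c_1(L)^{\ell-2}=0$ by \eqref{eq:vanish}. But $\int_Xc_1(L)^{\ell-2}=\pm\deg f\ne0$.
\end{proof}

\begin{corollary}\label{cor:split}
In a finite complex reflection group, every tuple of reflections with product $1$ is equivalent to a concatenation of blocks.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:merge}, we may assume that two adjacent factors share a hyperplane. If their product is $1$, they form a block, which we split off. Otherwise we cable them into one reflection. In both cases we finish by induction on the length.
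\end{proof}

\subsection{The groups $G(m,p,n)$}

We prove part (a). We may assume that $n\ge2$, since $W$ is abelian when $n=1$. Let $A=\ZZ/m\ZZ$ and $\omega=\exp(2\pi i/m)$. The reflections of $W$ are of two kinds. The \emph{diagonal} reflection $d_i(b)$ of \emph{weight} $b$ multiplies $e_i$ by $\omega^b$. The reflection $t_{ij}(a)$, with \emph{label} $a$, exchanges $e_i$ and $\omega^ae_j$; we say that it lies \emph{over} the transposition $(i\;j)$. Conjugation by the diagonal matrix with exponents $u_1,\ldots,u_n$ changes its label by $\pm(u_j-u_i)$. The \emph{pair with offset $a$ and weight $k$} is
\[
\big(t_{ij}(a+k),\ t_{ij}(a)\big),\qquad\text{with product } d_j(k)\,d_i(-k).
\]
A Hurwitz move on this pair subtracts $k$ from its offset. Since $W$ contains $d_1(1)d_2(-1)$, we have the following.
\begin{equation}\label{eq:gen}
\parbox{0.82\textwidth}{No conjugate of $\bx$ by a diagonal matrix has all its labels and weights in a proper subgroup of $A$.}
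\end{equation}

\begin{lemma}\label{lem:triple}
Every triple $(t_{ij}(a),t_{ij}(b),t_{ij}(c))$ is equivalent to one whose first two factors are equal. Two such triples with the same product are equivalent if, for each of them, the differences $a-b$ and $b-c$ generate $A$.
\end{lemma}

\begin{proof}
The triple is determined by its product $t_{ij}(a-b+c)$ and by $(u,v)=(a-b,b-c)$. The two Hurwitz moves send $(u,v)$ to $(u,v-u)$ and $(u+v,v)$. They generate $\mathrm{SL}_2(\ZZ)$, which can make $u=0$ and is transitive on generating pairs of $A$.
\end{proof}

\emph{A normal form.}
Move the diagonal factors of $\bx$ to the front. They commute with each other. If $d$ is the last of them and $\bq\,t$ is an initial segment of the remaining factors, then
\[
d\,\bq\,t\ \sim\ \bq^{d^{-1}}d\,t\ \sim\ \bq^{d^{-1}}t\,d^t\ \sim\ d^t\,(\bq^{d^{-1}}t)^{d^t}.
\]
This replaces $d$ by $d^t$ and changes no underlying transposition. Those transpositions generate $\Symm_n$. So we may assume that $\bx=\bd\,\bx'$, where $\bd=(d_1(b_1),\ldots,d_1(b_r))$ is determined by the multiset of classes and $\bx'$ has no diagonal factors.

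Let $g=\Pi(\bx)$, and let $w$ be its underlying permutation. Choose representatives $v_1=1,v_2,\ldots,v_c$ of the cycles of $w$. Fix a factorization of $w$ into $n-c$ transpositions; these form a forest whose components are the cycles. By the Riemann--Hurwitz formula, $\bx'$ has length $n+c-2+2\gamma$ for some integer $\gamma\ge0$. By Theorem~\ref{thm:K}, we may arrange that its underlying transpositions are $(1\;v_2),(1\;v_2),\ldots,(1\;v_c),(1\;v_c)$, then the forest, and then $2\gamma$ more copies of the last transposition so far. Lemma~\ref{lem:triple} now gives
\begin{equation}\label{eq:normal}
\bx\sim\bz\,\bb_1\cdots\bb_\gamma,\qquad \bz=\bd\,\bp_2\cdots\bp_c\,\boldf .
\end{equation}
Here each $\bb_l$ consists of two equal non-diagonal reflections, $\bp_j$ is a pair over $(1\;v_j)$ with some offset $a_j$ and weight $k_j$, and $\boldf$ lies over the forest.

The tuple $\boldf$ is conjugate by a diagonal matrix to a tuple of permutation matrices. So the exponents of $\Pi(\boldf)$ sum to zero on each cycle, and $k_j$ is the sum of the exponents of $g$ on the $j$th cycle. Hence $g$ and $\bd$ determine the $k_j$ and $\Pi(\boldf)$. They also determine $\boldf$, because a diagonal matrix that commutes with $\Pi(\boldf)$ is constant on cycles and therefore commutes with each factor of $\boldf$. After conjugating both $\bx$ and $\by$ by one diagonal matrix, we may assume that all labels in $\boldf$ are $0$. Thus $\bz$ is determined by the invariants and the offsets $a_j$.

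Let $A_0\subseteq A$ be generated by the $b_i$ and the $k_j$. Conjugating by a diagonal matrix that is constant on cycles can make all offsets $0$, and then all labels and weights of $\bz$ lie in $A_0$.

\emph{The case $\gamma=0$.}
Here $A_0=A$ by \eqref{eq:gen}. We can change the offsets as follows, leaving everything else fixed. A Hurwitz move on $\bp_j$ subtracts $k_j$ from $a_j$. Lemma~\ref{lem:moves}(iv) applied to $d_1(b_i)$ and $\bp_j$ adds $b_i$ to $a_j$. Applied to $\bp_i$ and $\bp_j$, it subtracts $(k_j,k_i)$ from $(a_i,a_j)$.

These translations generate $A^{c-1}$. It suffices to check this on the $q$-primary component of $A$ for each prime $q$. That component is generated by the image of a single $b_i$ or of a single $k_i$. In the first case the claim is clear. In the second, we can change $a_i$ freely, and hence every other $a_j$ as well. So we can make all offsets $0$, and the resulting tuple depends only on the invariants.

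\emph{The case $\gamma\ge1$, $n\ge3$.}
Let $t=t_{ij}(a)$ be any non-diagonal factor of $\bz$. The group $\gen\bz$ maps onto $\Symm_n$. So by Lemma~\ref{lem:moves}(ii) we may assume that $\bb_l$ consists of two copies of $t_{ij}(a+h_l)$, for some $h_l\in A$. By \eqref{eq:gen}, $A_0$ and the $h_l$ generate $A$.

The group $\gen\bz$ contains every $d_\mu(b_\nu)$ and every $d_\mu(k_\nu)d_{\mu'}(-k_\nu)$, and $\gen{\bz\bb_{l'}}$ also contains every $d_\mu(h_{l'})d_{\mu'}(-h_{l'})$. Since $n\ge3$, Lemma~\ref{lem:moves}(ii) lets us add to $h_l$ any element of $A_0$, or any $h_{l'}$ with $l'\neq l$. By the Euclidean algorithm we reach $h_2=\cdots=h_\gamma=0$. The coset $h_1+A_0$ then generates $A/A_0$, so it contains a generator of $A$, which we take as $h_1$. Lemma~\ref{lem:triple}, applied to $\bb_1t$, makes $h_1=1$. We have shown that
\begin{equation}\label{eq:handles}
\bx\sim\bz\,\bb(t)\,(t,t)\cdots(t,t),\qquad\text{where } \bb(t)=\big(t_{ij}(a+1),t_{ij}(a+1)\big).
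\end{equation}

Now fix $\nu\in\{2,\ldots,c\}$. The transpositions underlying $\bz$ form a tree on at least three vertices. So we can choose $t$ such that $(i\;j)$ shares exactly one point with $(1\;v_\nu)$. By Lemma~\ref{lem:triple}, $\bb(t)\,t\sim\bq\,t'$ for some pair $\bq$ of weight $1$. Apply Lemma~\ref{lem:moves}(iv) to $\bq$ and $\bp_\nu$. This changes $a_\nu$ by $\pm1$ and replaces $\bq$ by another pair of weight $1$ over $(i\;j)$. The new triple still has product $t$, so Lemma~\ref{lem:triple} turns it back into $\bb(t)\,t$. Repeating this, we make every offset $0$. Finally we apply \eqref{eq:handles} with $t$ the last factor of $\bz$, and the result depends only on the invariants.

\emph{The case $\gamma\ge1$, $n=2$.}
Now $\bx'$ consists of at least three reflections $t_{12}(a)$. The $b_i$ generate $pA$. By Lemma~\ref{lem:moves}(iv), we may therefore add any element of $pA$ to two adjacent labels.

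The tuple $\bx'$ generates the dihedral group $G(m,m,2)$ exactly when, for each prime $q\mid m$, its labels are not all congruent modulo $q$. For $q\mid p$ this holds by \eqref{eq:gen}. If it fails for some $q\nmid p$, add to the first two labels the largest divisor of $m$ prime to $q$. This element lies in $pA$, and it repairs the failure without affecting the other primes. So we may assume that $\bx'$ generates $G(m,m,2)$. Its product is $\Pi(\bd)^{-1}g$.

If $m$ is odd, or if $p$ is even, the classes of the $t_{12}(a)$ in $G(m,m,2)$ and in $W$ coincide. Otherwise we must also normalize the number of odd labels, whose parity is determined by the product. As long as three labels are odd, make two of them adjacent and add the odd part of $m$ to both. The tuple still generates $G(m,m,2)$, and we end with one or two odd labels. In all cases Theorem~\ref{thm:B} now applies to $\bx'$. This proves part (a).

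\subsection{Long factorizations}

By part (a), we may assume that $W$ is exceptional. The sum of the orders of the reflections in an exceptional group is largest for $G_{19}$, where it is $30\cdot2+40\cdot3+48\cdot5=420$. So part (b) follows from the next result.

\begin{proposition}\label{prop:long}
Let $W$ be exceptional, and let $C$ be a conjugacy class of reflections of order $e$. Two tuples generating $W$ with the same invariants are equivalent if they have at least $2e|C|$ factors in $C$.
\end{proposition}

\begin{proof}
Let $N=\gen C$. Write $\bx\sim\bx_0\bx_1$ and $\by\sim\by_0\by_1$, where $\bx_1$ and $\by_1$ consist of all the factors in $C$.

\emph{Step 1.}
Suppose that $\bq\br$ generates $W$ and that $\br$ consists of more than $e|C|$ elements of $C$. We claim that for any $s\in C$ we have $\bq\br\sim\bq\,s\,\br'$, with all factors of $\br'$ in $C$. Indeed, some reflection occurs $e+1$ times in $\br$. Move these copies to the front of $\br$. The first $e$ of them form a block, and the other factors of the tuple still generate $W$. By Lemma~\ref{lem:moves}(ii), the block can be changed to $(s,\ldots,s)$.

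\emph{Step 2.}
We can conjugate any one factor of $\bx_0$ by any element of $N$, without changing the other factors of $\bx_0$. To see this, write $\bx_0=\bq\,t\,\bq'$ and let $s\in C$. By Step 1, we may assume that $\bx_1$ begins with $s^{\Pi(\bq')}$. Then
\[
t\,\bq'\,s^{\Pi(\bq')}\ \sim\ t\,s\,\bq'\ \sim\ t^s\,s'\,\bq'\ \sim\ t^s\,\bq'\,s''
\]
for some $s',s''\in C$.

\emph{Step 3.}
We show that $\bx_0$ can be made equal to $\by_0$. By Step 2, it suffices to match the $N$-conjugacy classes of corresponding factors. A factor $t\in N$ can be moved past another factor $t'$ in two ways, one fixing $t$ and the other replacing it by $t^{t'}$. Neither changes the $N$-class of $t'$. So the factors in $N$ can be put in any positions, and in any $N$-classes within their $W$-classes. We may ignore them.

The remaining factors of $\bx_0$ and $\by_0$ map to generating tuples of reflections of $W/N$ with the same invariants, by Lemma~\ref{lem:quotient}. These image tuples are equivalent, for the following reasons.
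\begin{itemize}
\item If $W$ has rank $2$, then $W$ modulo its center is $\Alt_4$, $\Symm_4$ or $\Alt_5$, and $N$ is not central. So $W/N$ has a central subgroup of index at most $6$. It therefore has no exceptional component, and part (a) applies.
\item If $W$ has larger rank, then its reflections have prime order, and $N=W$ unless $W$ has two orbits of hyperplanes. That happens only for $G_{26}$ and $G_{28}$. Their standard presentations show that $W/N$ is $\Symm_2$, $\Symm_3$ or $G_4$, so Theorem~\ref{thm:K} or Theorem~\ref{thm:M} applies.
\end{itemize}

We may thus assume that corresponding factors $t,t'$ have the same image. By Lemma~\ref{lem:quotient}, after conjugation by $N$ they have the same hyperplane. They are then equal, unless $N$ meets the cyclic fixer of this hyperplane in a proper nontrivial subgroup. That can occur only in $G_8,\ldots,G_{11}$, when $t$ and $t'$ are mutually inverse of order $4$ and $t^2\in N$.

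In that situation, any two reflections of order $4$ have images $a,b\in W/N$ satisfying $aba=bab$. If they commute, their images are equal. If they do not, then after inverting one of them if necessary, which does not change its image, they satisfy the braid relation of $G_8$. So a conjugate of $\sigma_1^3$ transposes any two given strands of order $4$ while fixing the image tuple. Using such braids, we match the determinants of corresponding factors, and hence their $N$-classes.

\emph{Step 4.}
Now assume that $\bx_0=\by_0$. Splitting off blocks as in Step 1, we get $\by\sim\by_0\by_2\bb$. Here $\by_0\by_2$ generates $W$, the tuple $\by_2$ consists of at most $e|C|$ elements of $C$, and $\bb$ is a concatenation of blocks of $e$ equal elements of $C$. Since $\bx_1$ has at least $2e|C|$ factors, we can apply Step 1 once for each factor of $\by_2$. This gives $\bx\sim\by_0\by_2\br$, where $\br$ has product $1$ and all its factors lie in $C$. By Corollary~\ref{cor:split}, $\br$ is equivalent to a concatenation of blocks of $e$ equal factors. By Lemma~\ref{lem:moves}(ii), these can be conjugated to the blocks of $\bb$.
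\end{proof}

\subsection{Factorizations of the identity: rank at least three}

We prove part (c) by induction on $|W|$. The inductive hypothesis then also covers reducible groups of smaller order. By part (a) and Theorem~\ref{thm:M}, we may assume that $W$ is one of $G_8,\ldots,G_{37}$.

By Corollary~\ref{cor:split} and Lemma~\ref{lem:moves}(ii), we may regard $\bx$ as a \emph{system}, that is, an unordered collection of blocks generating $W$. Blocks on the same hyperplane can be amalgamated. We use two further moves.
\begin{enumerate}[(M1)]
\item Conjugate one block by an element of the group generated by the others, or conjugate the whole system by an element of $W$ (Lemma~\ref{lem:moves}).
\item Replace a subsystem that generates a proper subgroup by another with the same invariants (the inductive hypothesis).
\end{enumerate}
A block is \emph{free} if the others generate $W$ modulo its center. By (M1), a free block can be moved to any hyperplane in its orbit. The system \emph{reaches} a subgroup $H$ if, after some moves, a subsystem generates $H$.

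When all reflections have order $2$, we split the blocks into pairs $(t,t)$ and identify each pair with $t$. It then suffices to show that every system can be made to contain one fixed generating set, since the remaining blocks are free. For the real groups, this follows from Lemma~\ref{lem:Dyer} and (M2).

\subsubsection*{The groups $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$}
We use the following coordinates, and we call a root \emph{dense} if none of its coordinates is zero.
\begin{itemize}
\item The root lines of $G_{29}$ are those of $G(4,4,4)$ and those of the vectors $(i^{a_1},\ldots,i^{a_4})$ with $\sum a_j\equiv0\pmod4$.
\item The root lines of $G_{31}$ are those of $G(4,2,4)$ and those of the same vectors with $\sum a_j$ even.
\item The root lines of $G_{34}$ are those of $G(3,3,6)$ and those of the vectors $(\omega^{a_1},\ldots,\omega^{a_6})$ with $\sum a_j\equiv0\pmod 3$, where $\omega=\exp(2\pi i/3)$.
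\item The roots of $G_{33}$ are the roots of $G_{34}$ orthogonal to $e_5-e_6$.
\end{itemize}
Each of these groups has one class of reflections, and every system contains a dense block.

We first show that the system reaches a non-real irreducible group of rank at most $3$. Take the blocks one at a time, keeping the generated group irreducible. At some stage, adding a reflection with root $\alpha$ to a real group $H$ produces a non-real group. By Lemma~\ref{lem:Dyer}, we may assume that the blocks generating $H$ include a simple system. Let $\beta,\beta'$ be non-orthogonal simple roots, and let $V_H$ be the real span of the roots of $H$. The real and imaginary parts of $\gen{\cdot,\alpha}$ are linearly independent on $V_H$, since otherwise we could rescale $\alpha$ to make the Gram matrix real. By Steinberg's theorem $\Lambda^2V_H$ is an irreducible $H$-module, so it is spanned by the orbit of $\beta\wedge\beta'$. After conjugating $\alpha$ by $H$, the numbers $\gen{\beta,\alpha}$ and $\gen{\beta',\alpha}$ are therefore independent over $\RR$. The reflections in $\alpha,\beta,\beta'$ generate the required group.

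Up to conjugacy, the non-real irreducible parabolic subgroups of rank at most $3$ are $G(4,4,3)$ in $G_{29}$, the groups $G(4,2,2)$ and $G(4,2,3)$ in $G_{31}$, and $G(3,3,3)$ in $G_{33}$ and $G_{34}$. So the group just reached is one of these, or it is $G(4,4,3)\subset G(4,2,3)$. From $G(4,2,2)$ we reach $G(4,2,3)$ by adding a block that neither lies in it nor commutes with it. A subsystem generating $G(4,2,3)$ has at least three non-diagonal blocks by \eqref{eq:gen}, so by (M2) it reaches $G(4,4,3)$. From $G(3,3,3)$ we similarly reach $G(3,3,4)$, the only non-real irreducible parabolic subgroup of rank $4$ up to conjugacy. Thus we may assume that the system contains a fixed generating set of $G(4,4,3)$ or $G(3,3,4)$, acting on the first coordinates.

In $G_{29}$ and in $G_{33}$, this subgroup is transitive on the dense root lines. So we may assume that the system contains a fixed dense reflection. The group generated so far contains all dense reflections. These generate a normal subgroup, which must be $W$, so we are done.

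In $G_{31}$, conjugate the system by $\operatorname{diag}(1,1,1,-1)$ if necessary, so that a dense block lies in $G_{29}$. We then reach $G_{29}$. The other $20$ root lines form two orbits under $G(4,4,4)$: the four coordinate lines and sixteen dense lines. The reflection in $(1,1,1,1)$ fuses these orbits. So the system can be made to contain a fixed generating set of $G_{29}$ and one fixed further reflection, and these generate $W$.

In $G_{34}$, conjugate by a power of $\operatorname{diag}(1,1,1,1,\omega,\omega^{-1})$, so that a dense block lies in $G_{33}$. We then reach $G_{33}$. Some block lies on one of the $80$ other root lines not orthogonal to $e_5-e_6$. The parabolic subgroups of type $A_2$ are all conjugate, so $W$ is transitive on ordered pairs of distinct non-orthogonal root lines. The stabilizer of the line of $e_5-e_6$ is the product of $G_{33}$ and the center of $W$. Hence $G_{33}$ is transitive on these $80$ lines, and we conclude as for $G_{31}$.

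\subsubsection*{The groups $G_{24}$ and $G_{27}$}
Modulo their centers, these groups are $\mathrm{GL}_3(\FF_2)$ and $\Alt_6$. The reflections correspond bijectively to the involutions of the quotient, and a set of reflections generates $W$ exactly when its image generates the quotient.

We claim that the system reaches a dihedral group of order at least $8$. Suppose not, and give all roots squared norm $2$. Then the roots of distinct blocks always have inner product of modulus $0$ or $1$. Take two blocks generating a group of type $A_2$, and a third whose root $\alpha$ is neither in nor orthogonal to their span. By (M1), the inner products of $\alpha$ with all three roots of $A_2$ have modulus $0$ or $1$. So the three blocks generate a group $H$ that is of type $A_3$ or is $G(3,3,3)$. For the root $\alpha'$ of a block outside $H$, we likewise have $|\gen{\beta,\alpha'}|\le1$ for every root $\beta$ of $H$. But $H$ is irreducible on $V=\CC^3$, so the mean of $|\gen{\beta,\alpha'}|^2$ is $4/3$. This proves the claim.

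In $\mathrm{GL}_3(\FF_2)$, the involutions are the transvections, and they correspond to the flags of the Fano plane. The dihedral group we have reached is the stabilizer $K$ of a flag $F$. It lies in two maximal subgroups, the stabilizers $P_1$ and $P_2$ of the point and the line of $F$. The involutions in neither are the eight flags opposite to $F$, and $K$ permutes these transitively. If no block is opposite to $F$, there are blocks in both $P_1\smallsetminus K$ and $P_2\smallsetminus K$. Then $P_1$ is reached, and it is transitive on the twelve involutions outside it, so we can make the second of these blocks opposite to $F$. Thus the system can be made to contain two fixed generators of $K$ and a fixed opposite flag.

In $\Alt_6$, identify $(a\,b)(c\,d)$ with the flag $(ef,\ ab|cd|ef)$ in the generalized quadrangle of duads and synthemes. A product of two involutions has order $5$ exactly when the flags are opposite, that is, at distance $4$. Suppose that we have reached a dihedral group $K$ of order $8$. It is the stabilizer of a flag $F$, and its noncentral involutions are the neighbors of $F$. The flags at distance $2$ from $F$ lie in the two maximal subgroups $P_1,P_2\supset K$. If all blocks are within distance $2$ of $F$, then there are blocks in both $P_1\smallsetminus K$ and $P_2\smallsetminus K$. Conjugating the latter by an element of $P_1\smallsetminus K$ puts it at distance $3$. A flag at distance $3$ or $4$ from $F$ is opposite to a neighbor of $F$. So by (M1) we reach a dihedral group of order $10$.

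We may take this group to be the symmetry group $D$ of the pentagon $12345$. It lies in two maximal subgroups, both isomorphic to $\Alt_5$. The involutions in neither form two $D$-orbits, represented by $(1\,6)(2\,3)$ and $(1\,6)(2\,4)$. If no block lies in these orbits, then we reach the stabilizer of $6$, which is transitive on the involutions that move $6$. So we may assume that the system contains $(1\,2)(3\,5)$ and $(1\,4)(2\,3)$, which generate $D$, together with one of the two representatives.

It remains to connect the two choices. The involutions $(1\,6)(2\,3)$ and $(1\,2)(3\,5)$ generate the symmetry group of the pentagon $61352$. The even permutation $(1\,2\,5\,4\,6)$ carries this pentagon to $12345$. It carries the third generator $(1\,4)(2\,3)$ to $(2\,6)(3\,5)$, which is in the $D$-orbit of $(1\,6)(2\,4)$.

\subsubsection*{The groups $G_{25}$, $G_{26}$ and $G_{32}$}
The $40$ root lines of $G_{32}=\ZZ/3\ZZ\times\mathrm{Sp}_4(\FF_3)$ correspond to the points of $\PP^3(\FF_3)$, on which the reflections act as symplectic transvections. The subgroup $G_{25}$ acts as the stabilizer of a vector $v$, and its $12$ root lines are the points of $v^\perp$ other than $v$. Two non-commuting reflections generate a copy of $G_4$, whose root lines form a hyperbolic line. By Witt's theorem, both groups are transitive on ordered pairs of distinct non-orthogonal root lines. Moreover, $G_4$ is transitive on the other $8$ root lines of a $G_{25}$ containing it, and $G_{25}$ is transitive on the $27$ points outside $v^\perp$. Adding blocks one at a time, we can therefore put blocks on the hyperplanes of a fixed standard generating set of $G_{25}$ or $G_{32}$.

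In $G_{26}$, the reflections of order $3$ generate $G_{25}$. Two blocks of order $3$ fail to commute, because these blocks generate the quotient $G_{26}/G(3,3,3)\cong G_4$. The nine root lines of order $2$ form an affine plane over $\FF_3$. The copy of $G_4$ generated by our two blocks acts on it as $\mathrm{SL}_2(\FF_3)$, fixing the line orthogonal to its roots and permuting the other eight transitively. If all blocks of order $2$ lie on the fixed line, then we reach $G_{25}$, which is transitive on all nine. So again we can put blocks on the hyperplanes of a fixed standard generating set.

In all three groups the other blocks are now free, and we amalgamate them with these. What remains is a path of blocks of order $3$, together with one block of order $2$ in the case of $G_{26}$. Consecutive blocks on the path generate $G_4$. So by (M2) we may redistribute their determinants arbitrarily into two nonempty parts with product $1$; in particular, we may interchange them. If both $\omega$ and $\omega^2$ occur as determinants, we can thus make the first block have determinants $(\omega,\omega^2)$. Otherwise we make it have three factors. Continuing along the path gives a system that depends only on the multiset of classes.

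\subsection{Factorizations of the identity: rank two}

Let $G$ be the quotient of $W$ by its center. It is $\Symm_4$ or $\Alt_5$, acting by rotations on the sphere $\PP(V)$, and it is its own normalizer in $\mathrm{SO}(3)$. A reflection acts as a rotation of the same order about its \emph{pole}, the point given by its hyperplane. The \emph{order} of a block is the largest order of one of its factors. We need three facts about rotations.
\begin{enumerate}[(R1)]
\item Let $a,b\in G$ be rotations through the same angle, of order at least $3$, about poles $P,P'$ on different axes. Suppose that $ab$ has odd order. Then the Hurwitz move on $(a,b)$ is conjugation by an element of $\gen{ab}$, and this element carries $P$ to $P'$.
\item If $a,b$ as above have order $5$, the angle between $P$ and $P'$ has cosine $\pm1/\sqrt5$. For one sign $ab$ has order $3$, and for the other it has order $5$.
\item If $s,t$ generate $G$ and $s$ has order at least $3$, then $s^{-1}s^t$ has order $3$ or $5$.
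\end{enumerate}
For (R1), the move preserves the angle between the poles, so it is conjugation by some rotation. That rotation commutes with $ab$ and normalizes $\gen{a,b}$. The normalizer is octahedral or icosahedral, and its rotations about the axis of $ab$ form the group $\gen{ab}$. Fact (R2) follows from the formula $\cos\psi=\cos^2\phi-\sin^2\phi\cos\vartheta$, where $2\phi$ and $2\psi$ are the rotation angles of $a$ and $ab$, and $\vartheta$ is the angle between the poles. Fact (R3) holds in $\Symm_4$ because the quotient $\Symm_3$ is not abelian, and it holds for $s$ of order $5$ by (R2). Finally, suppose that $s\in\Alt_5$ has order $3$ and $s^{-1}s^t$ has order $2$. Then $s$ and $s^t$ generate a copy of $\Alt_4$ in which they are conjugate. Since $s$ generates its own centralizer, $t$ lies in this $\Alt_4$, a contradiction.

\begin{lemma}\label{lem:two}
Let $\ba$ and $\bb$ be blocks whose images generate $G$. If $\ba'$ and $\bb'$ are conjugates of $\ba$ and $\bb$ whose images also generate $G$, then $\ba\bb\sim\ba'\bb'$.
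\end{lemma}

\begin{proof}
Assume that $\ba$ has the larger order; this order is at least $3$. By cabling all but one factor of largest order in each block, we reduce to the tuple $(s^{-1},s,t,t^{-1})$. We keep track of which strands come from which block. Let $P$ and $Q$ be the poles of $s$ and $t$. Two generating pairs of poles at the same angle differ by a rotation that normalizes $G$ and so lies in $G$. By Lemma~\ref{lem:moves}(iii), only the angle between $P$ and $Q$ matters.

Suppose that, in some equivalent tuple, a factor $s'$ from $\ba$ and a factor $t'$ from $\bb$ generate $G$. We claim that the angle between their poles can then be attained by our two blocks. Up to exchanging the letters $s$ and $t$, we can bring the tuple to the form $(s',t',t'',s'')$. The pairs $(s',t')$ and $(s''^{-1},t''^{-1})$ have the same determinants and the same product. The trace of the product determines the angle between the poles, so these pairs are conjugate by a unitary map that commutes with $s't'$. This map acts as a rotation about the axis of $s't'$. It normalizes $G$, so it lies in $G$. It is a power of the image of $s't'$, because the product of a generating pair of $\Symm_4$ cannot lie in the normal Klein subgroup. Twisting the first two strands therefore gives $(s''^{-1},t''^{-1},t'',s'')$, which proves the claim.

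Applying $\sigma_2^2$ to the original tuple gives $(s^{-1},s^t,\ast,t^{-1})$. Twisting the first two strands then conjugates them by powers of $c=s^{-1}s^t$. The images of $s^{-1}$ and $s^t$ are rotations through the same angle about $-P$ and the pole of $s^t$. By (R3) and (R1), some power of $c$ carries the pole of $s^t$ to $-P$. By the claim, we may replace $P$ by $-P$. So only the angle between the two \emph{axes} matters.

For generating pairs of given orders, this angle is unique, except for the orders $(5,3)$, $(5,2)$ and $(3,2)$ in $\Alt_5$. In each of these cases it takes two values, which we must connect.

Suppose that $s$ has order $5$. The two values are approximately $37.4^\circ$ and $79.2^\circ$ if $t$ has order $3$, and $31.7^\circ$ and $58.3^\circ$ if $t$ has order $2$. In both cases they give opposite signs for the cosine of the angle between the poles of $s$ and $s^t$. By (R2), we may start from the value for which $c$ has order $5$. The conjugates of $s$ by powers of $c$ then run over five of the six five-fold axes. Each of the two values is the angle between the axis of $t$ and at least two five-fold axes. So the claim gives both values.

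Suppose that $s$ has order $3$ and $t$ has order $2$. Then $d=st$ is a $5$-cycle in $\Alt_5$. Twisting the middle strands gives $(s^{-1},s^{d^k},t^{d^k},t)$. Choose $k$ such that the supports of the $3$-cycles $s$ and $s^{d^k}$ share exactly two points. By (R3), $c'=s^{-1}s^{d^k}$ is a $3$-cycle. It is inverted by $t$, since its inverse is $t^{d^k}t$. Number the points so that $c'=(1\,2\,3)$, $t=(1\,2)(4\,5)$, and $s$ fixes $5$. The conjugates of $s$ by powers of $c'$ have supports $124$, $134$ and $234$. Each of the last two generates $\Alt_5$ together with $t$, and no element of the centralizer of $t$ in $\Alt_5$ carries one of these supports to the other. So they give different angles, and the claim again gives both values.
\end{proof}

\subsubsection*{Systems with a block of order at least $3$}
Let $\ba$ be a block of largest order, and let $O$ be the orbit of its pole. Some block does not normalize the cyclic image of $\ba$. Together with $\ba$, it generates either $G$ or $\Alt_4$. In the latter case $\ba$ has order $3$, and any block outside this $\Alt_4$ has an $\Alt_4$-conjugate that generates $G$ with $\ba$. So we may assume that $\ba$ and one other block $\bb$ generate $G$. All other blocks are then free.

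Suppose first that the system has a block with a three-fold or two-fold pole outside $O$. Let $O'$ be the orbit of such a pole, taking the three-fold orbit if there is a choice. Some pole in $O'$ generates $G$ together with $\ba$, so we may assume that $\bb$ has its pole in $O'$. Amalgamate the free blocks with $\ba$ and $\bb$, or into one further free block on the third orbit. Lemma~\ref{lem:two} now shows that the orbit depends only on the multiset of classes.

Otherwise all poles lie in $O$, and $\ba$ and $\bb$ have the same order $e\in\{3,4,5\}$. Amalgamate the free blocks with $\ba$. Using determinants, identify the factors with a fixed family of nonzero elements of $\ZZ/e\ZZ$. By Lemma~\ref{lem:two}, the orbit depends only on the partition of this family into two parts. Each part has sum $0$ and contains a generator of $\ZZ/e\ZZ$. Let $X$ and $X'$ be parts of two such partitions, and let $\varsigma$ be the sum of $X\cap X'$.

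If $\varsigma$ generates $\ZZ/e\ZZ$, cable $X\smallsetminus X'$ and $X'\smallsetminus X$ into two adjacent reflections. These have the same determinant and generate $G$. Their product has order $3$ or $5$ in $G$: this follows from (R2) if $e=5$, and it is clear for two $4$-cycles generating $\Symm_4$ or two $3$-cycles generating $\Alt_5$. By (R1), an odd power of the Hurwitz move fixes this pair of reflections. It exchanges the two cables, and so it changes $X$ into $X'$.

If $\varsigma$ is not a generator, then $\varsigma=0$, or $e=4$ and $\varsigma=2$. After replacing $X'$ by its complement if necessary, we may assume that $X\cap X'$ contains a generator $\alpha$ and that the complement of $X\cup X'$ contains a generator $\delta$. If $\varsigma=0$, then $X\smallsetminus X'$ and $X'\smallsetminus X$ are empty or are free blocks, and we exchange them. If $\varsigma=2$, then one of $\{\alpha,\delta\}$ and $\{\alpha,\delta\}\cup(X\smallsetminus X')$ has sum $0$. It meets both $X$ and $X'$ in sets of odd sum, so we apply the preceding paragraph twice.

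\subsubsection*{Systems in which all blocks have order $2$}
The reflections of $\RR^3$ along the axes of the blocks generate a group of type $A_3$, $B_3$ or $H_3$, which is determined by $W$. Two blocks with different axes generate a dihedral subgroup of $W$. Any other pair of axes that generates the same dihedral group in $\RR^3$ lifts to a generating pair of this subgroup, since units modulo $k$ lift to units modulo $2k$. By Lemma~\ref{lem:Dyer} and (M2), we may therefore assume that three blocks lie on the axes of a fixed simple system. The other blocks are free.

It remains to adjust the signs of the three poles $P_1,P_2,P_3$. Number them so that $P_1\perp P_3$ and the axes of $P_2$ and $P_3$ meet at $60^\circ$. By (M1), each of $P_1$ and $P_3$ can be reversed by the half-turn about the other. Choose the sign of $P_3$ so that the poles $P_2$ and $P_3$ are $60^\circ$ apart. The corresponding reflections generate a dihedral subgroup of $W$ of order $12$, which is also generated by the reflections with poles $-P_2$ and $-P_3$. So (M2) reverses $P_2$ and $P_3$ together, and all choices of signs are equivalent.

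This completes the proof of the Main Theorem.

\section{The remaining exceptions}\label{sec:remaining}

The examples of Lewis and Wang show that some exceptions are unavoidable, and we have not determined all of them. By the Main Theorem, Theorem~\ref{thm:M} and Proposition~\ref{prop:long}, an irreducible counterexample generates one of $G_8,\ldots,G_{37}$, has product different from $1$, and has fewer than $2e|C|$ factors in each class $C$ of reflections of order $e$.

The last bound is surely far from the truth, since it comes from the pigeonhole principle. Theorem~\ref{thm:merge} produces a repeated hyperplane much sooner, but only when the product has a fixed vector. A version for products with no fixed vector would be a natural first step toward a bound small enough for a computer search. It would also be interesting to know whether an irreducible counterexample can ever contain a free block, and to derive part (c) from Corollary~\ref{cor:split} without using the classification.

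\end{document}
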